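\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\PP}{\mathbb P}
\newcommand{\ot}{\otimes}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bordered determinants and coercive equations]
{Bordered determinants and the coercive equations for secant
varieties of Segre varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Landsberg and Manivel on the
modules of equations that generalize Strassen's. A highest weight vector
is obtained by differentiating a bordered determinant, and its value on
one block tensor is, up to sign, a sum of positive integers. The proof
also covers the cases that they left open.
\end{abstract}

\maketitle

\section{Introduction}

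Let $K$ be an algebraically closed field of characteristic zero and let
$A,B,C$ be finite dimensional $K$-vector spaces. Write
$$\sigma_r=\sigma_r(\PP A^*\times\PP B^*\times\PP C^*)
\subset\PP(A^*\ot B^*\ot C^*)$$
for the $r$-th {\it secant variety of the Segre variety}, the closure of
the set of sums of $r$ decomposable tensors. Its equations serve to prove
lower bounds for border rank. Those of degree $d$ form a submodule of
$S^d(A\ot B\ot C)$ for the group $G=GL(A)\times GL(B)\times GL(C)$.

\smallskip

Strassen \cite{Strassen} derived equations for $\sigma_r$ from a
commutation property of the slices of a tensor. Landsberg and Manivel
\cite{LM} replaced the slices by their $s$-th exterior powers, and called
the resulting polynomials the {\it $(r,s)$-coercive equations}. It is easy
to see that these vanish on $\sigma_r$. The difficulty is to show that a
given module of them is not zero.

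Let $S_\pi$ be the Schur functor of a partition $\pi$, and let
$\Lambda_{r,s}$ be the one whose diagram has two columns, of lengths $r$
and $s$. In brief, theorem \ref{main} says:

\smallskip

{\it For every odd $s\le r/2$, the module
$$S_{r-s,s,s}A\ot\Lambda_{r,s}B\ot\Lambda_{r,s}C$$
occurs exactly once in $S^{r+s}(A\ot B\ot C)$ and consists of coercive
equations for $\sigma_r$. For fixed $r$, none of these modules lies in the
ideal generated by the others.}

\smallskip

When $r$ is even or $3s\le r$, this is the main result of \cite{LM}
(theorem 4.2 there). The remaining cases were expected in \cite{LM} but not
proved. Neither hypothesis can be dropped: $s\le r/2$ says that
$(r-s,s,s)$ is a partition, and for even $s$ the module does not vanish on
$\sigma_r$ (remark \ref{even}).

\smallskip

The only earlier proof of nontriviality that we know is in
\cite[\S7]{LM}. It expands a highest weight vector, enumerates the
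contributions to one monomial through a system of conditions on nine index
sets, computes their signs, and, for odd $r$, estimates an alternating sum
of factorials. Here all of these steps are replaced by the evaluation of
one $3\times3$ determinant.

Several ingredients are borrowed. Our test tensor is the support of the
monomial chosen in \cite{LM}, and the independence argument is the one
given there. The vanishing on $\sigma_r$ is proved by Strassen's argument.
The differential operator we use is Cayley's $\Omega$-process. Evaluating
highest weight vectors on special tensors is a standard method, see e.g.\
\cite{BI}, and B\"urgisser, Christandl and Ikenmeyer \cite{BCI} used a sum
of squares to prove a nonvanishing statement for plethysms. That the
multiplicity is one also follows from known results on Kronecker
coefficients, see \cite{Rosas} and \cite[\S3]{Vallejo}. None of the results
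of these papers is assumed below. We use only textbook representation
theory, for which see \cite{FH}.

\subsection{Overview}
In \S\ref{bordsect} we recall the coercive equations and identify one of
the coordinates that define them with a bordered determinant. In
\S\ref{modsect} we write down the highest weight vector, state theorem
\ref{main}, and reduce it to the assertion that this vector is nonzero.
That assertion is proved in \S\ref{nontrivsect}.

\section{Coercive equations and bordered determinants}\label{bordsect}

Throughout, $1\le s\le r/2$. We assume $\dim A\ge3$ and
$\dim B,\dim C\ge r$, since otherwise the module in question is zero.

Fix bases $(e_i)$, $(f_j)$, $(g_k)$ of $A,B,C$, and view
$T\in A^*\ot B^*\ot C^*$ as a trilinear form. For $x=\sum x_ie_i\in A$, we
identify the slice $T_x\in B^*\ot C^*$ with the matrix $(T(x,f_j,g_k))_{j,k}$.
Given $x,y,z\in A$, let $X,Y,Z$ be the upper left $r\times r$ corners of
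$T_x,T_y,T_z$. We write $[n]=\{1,\dots,n\}$, and $X_{I,J}$ for the
submatrix of $X$ with rows $I$ and columns $J$.

\subsection{The coercive equations}
Let $T_x^{\wedge k}\in\Lambda^kB^*\ot\Lambda^kC^*$ be the $k$-th exterior
power of $T_x$, whose coordinates are the $k\times k$ minors. In the product
$$T_y^{\wedge s}\ot T_x^{\wedge(r-s)}\ot T_z^{\wedge s},$$
wedge together the $B^*$-parts of the first two factors, and the
$C^*$-parts of the last two. The result is a tensor
$$\psi_{x,y,z}(T)\in
\Lambda^rB^*\ot\Lambda^sB^*\ot\Lambda^sC^*\ot\Lambda^rC^*.$$
Expand the coordinates of $\psi_{x,y,z}(T)-\psi_{x,z,y}(T)$ as polynomials
in $x,y,z$. The coefficients are forms of degree $r+s$ in $T$, and their
span is the space of {\it $(r,s)$-coercive equations} of \cite[\S4]{LM}.
The construction is equivariant, so this space is a $G$-module.

\subsection{A bordered determinant}
The coordinate of $\psi_{x,y,z}(T)$ indexed by $([r],[s],[s],[r])$ is
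$$\sum_{I,J}\varepsilon(I,\hat I)\,\varepsilon(\hat J,J)\,
\det Y_{I,[s]}\,\det X_{\hat I,\hat J}\,\det Z_{[s],J}.$$
Here $I,J$ run over the $s$-element subsets of $[r]$, a hat denotes the
complement in $[r]$, and $\varepsilon$ is the sign of a shuffle. Up to a
sign depending only on $r$ and $s$, this sum is the Laplace expansion,
along the last $s$ columns and then the last $s$ rows, of
\begin{equation}\label{D}
D_T(x,y,z)=\det\begin{pmatrix}X&Y_{[r],[s]}\\ Z_{[s],[r]}&0\end{pmatrix}.
\end{equation}
So the coefficients of $D_T(x,y,z)-D_T(x,z,y)$ are coercive equations.
When $X$ is invertible, block elimination gives
\begin{equation}\label{schur}
D_T(x,y,z)=(-1)^s\det X\cdot\det\big((ZX^{-1}Y)_{[s],[s]}\big).
\end{equation}

\begin{proposition}\label{sym}
If $[T]\in\sigma_r$, then $D_T(x,y,z)=D_T(x,z,y)$.
\end{proposition}

\begin{proof}
By density we may take $T=\sum_{i=1}^ra_i\ot b_i\ot c_i$, with the
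$a_i,b_i,c_i$ and $x$ general. Put $\delta_x=\diag(a_1(x),\dots,a_r(x))$.
Then $X=U\delta_xV$, $Y=U\delta_yV$ and $Z=U\delta_zV$, where
$U_{ji}=b_i(f_j)$ and $V_{ik}=c_i(g_k)$ define invertible $r\times r$
matrices. Hence $ZX^{-1}Y=U\delta_z\delta_x^{-1}\delta_yV$. This is
symmetric in $y$ and $z$ because diagonal matrices commute, and
\eqref{schur} applies.
\end{proof}

\section{The modules of equations}\label{modsect}

\subsection{A highest weight vector}
Set
$$h=x_1^{r-2s}\Delta^s,\qquad
\Delta=\det\begin{pmatrix}x_1&y_1&z_1\\x_2&y_2&z_2\\x_3&y_3&z_3\end{pmatrix},$$
and let $h(\partial)$ be the operator obtained from $h$ by replacing each
variable with the corresponding partial derivative. Both $h$ and $D_T$ are
homogeneous of degree $r+s$ in $(x,y,z)$, so
$$P(T)=h(\partial)\,D_T$$
is a scalar. As a function of $T$, it is an element
$P\in S^{r+s}(A\ot B\ot C)$. Let $M_{r,s}$ be the $G$-module that $P$
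generates.

\begin{proposition}\label{hw}
If $P\ne0$, then $P$ is a highest weight vector and
$M_{r,s}\simeq S_{r-s,s,s}A\ot\Lambda_{r,s}B\ot\Lambda_{r,s}C$.
\end{proposition}

\begin{proof}
We compose one argument of $T$ with an invertible upper triangular matrix
$u$, and compute the effect on $P(T)$.

If $u\in GL(A)$, then $D_T(x,y,z)$ becomes $D_T(ux,uy,uz)$. By the chain
rule, we may instead keep $D_T$ and replace $\partial_{x_i}$ by
$\sum_{j\le i}u_{ji}\partial_{x_j}$, and likewise for $y$ and $z$. This
multiplies $h(\partial)$ by $u_{11}^{r-2s}(u_{11}u_{22}u_{33})^s$.

If $u\in GL(B)$, then the first $r$ rows of the matrix in \eqref{D} undergo
a triangular transformation, and so do the last $s$ rows. This multiplies
$D_T$ by $(u_{11}\cdots u_{rr})(u_{11}\cdots u_{ss})$. For $u\in GL(C)$ the
same holds with columns.

Thus $P$ is an eigenvector of the Borel subgroup, and its weight is the
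highest weight of the stated module.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $s$ be odd and $2s\le r$.
\begin{enumerate}
\item The module $S_{r-s,s,s}A\ot\Lambda_{r,s}B\ot\Lambda_{r,s}C$ has
multiplicity one in $S^{r+s}(A\ot B\ot C)$, and its unique copy is
$M_{r,s}$. In particular $M_{r,s}\neq0$.
\item The elements of $M_{r,s}$ are $(r,s)$-coercive equations, and they
vanish on $\sigma_r$.
\item $M_{r,s}$ has zero intersection with the ideal generated by the
$M_{r,s'}$, $s'\ne s$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We show in \S\ref{nontrivsect} that $P\ne0$. By proposition \ref{hw},
it remains to see that the multiplicity is at most one. Put
$\lambda=(r-s,s,s)$ and $\mu=(r,s)$, and let $\mu'$ be the conjugate
partition. By Schur--Weyl duality, the multiplicity is the dimension of the
$\mathfrak S_{r+s}$-invariants in the product of Specht modules
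$$[\lambda]\ot[\mu']\ot[\mu']\simeq[\lambda]\ot[\mu]\ot[\mu],$$
which is also the multiplicity of $S_\mu K^2\ot S_\mu K^2$ in
$S_\lambda(K^2\ot K^2)$. It is therefore at most the dimension of the
$(\mu,\mu)$ weight space of $S_\lambda(K^2\ot K^2)$. This dimension is the
number of semistandard tableaux of shape $\lambda$ in which the letters
$11<12<21<22$ occur $r-k,\,k,\,k,\,s-k$ times, for some $0\le k\le s$. The
smallest letter is confined to the first row, so $r-k\le r-s$ and $k=s$.
The content now equals the shape, and there is only one such tableau.

(2) Since $s$ is odd, exchanging $y$ and $z$ changes the sign of $h$. Hence
$$2P(T)=h(\partial)\big(D_T(x,y,z)-D_T(x,z,y)\big).$$
So $P$ is a coercive equation, and it vanishes on $\sigma_r$ by proposition
\ref{sym}. Both properties are preserved by $G$ and by linear combinations.

(3) As in \cite{LM}, we compare first rows. The part of degree $r+s$ of the
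ideal in question is a quotient of
$$\bigoplus_{s'<s}M_{r,s'}\ot(A\ot B\ot C)^{\ot(s-s')}.$$
By Pieri's rule, tensoring with $A$ only adds boxes to a diagram. So every
$S_\pi A$ that occurs has $\pi_1\ge r-s'>r-s$ for some $s'$, and
$S_{r-s,s,s}A$ is not among them.
\end{proof}

\begin{remark}\label{even}
For even $s$, the proof of (1) still applies, but $M_{r,s}$ does not vanish
on $\sigma_r$. Indeed, the tensor with
$T_x=\diag(x_2I_{s/2},\,x_3I_{s/2},\,x_1I_{r-s})$, padded with zeros, has
rank $r$. By \eqref{schur}, $D_T=x_1^{r-s}(y_2y_3z_2z_3)^{s/2}$. This
monomial has coefficient $\pm\binom{s}{s/2}$ in $h$, so $P(T)\ne0$.
\end{remark}

\section{Nontriviality of the equations}\label{nontrivsect}

Put $t=r-2s\ge0$, and let $T$ be the tensor whose slices are
$$T_x=\begin{pmatrix}
x_1I_s&x_3I_s&0\\
x_2I_s&0&0\\
0&0&x_1I_t
\end{pmatrix},$$
padded with zeros if $\dim B$ or $\dim C$ exceeds $r$.

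\begin{proposition}\label{nonzero}
For this tensor, $(-1)^sP(T)$ is a positive integer. In particular $P\ne0$.
\end{proposition}

\begin{proof}
The matrix in \eqref{D} is
$$\begin{pmatrix}
x_1I_s&x_3I_s&0&y_1I_s\\
x_2I_s&0&0&y_2I_s\\
0&0&x_1I_t&0\\
z_1I_s&z_3I_s&0&0
\end{pmatrix}.$$
After the same permutation of its rows and of its columns, it is the direct
sum of $x_1I_t$ and $s$ copies of a $3\times3$ block, with determinant
$$\det\begin{pmatrix}x_1&x_3&y_1\\x_2&0&y_2\\z_1&z_3&0\end{pmatrix}
=-(x_1y_2z_3-x_2y_1z_3-x_3y_2z_1)=-\Delta|_{y_3=z_2=0}.$$
Therefore
$$(-1)^sD_T=h|_{y_3=z_2=0}.$$
In other words, $(-1)^sD_T$ is obtained from $h$ by deleting some of its
terms.

Write $h=\sum_mh_m\,m$, where $m$ runs over the monomials of degree $r+s$
and the $h_m$ are integers. For two such monomials, $m(\partial)\,m'$ is
zero if $m\ne m'$, while $m(\partial)\,m=m!$, the product of the factorials
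of the exponents of $m$. Hence
\begin{equation}\label{squares}
(-1)^sP(T)=\sum_{m\text{ free of }y_3,z_2}m!\,h_m^2 .
\end{equation}
Every term is a nonnegative integer, and the term of
$m=x_1^{r-s}y_2^sz_3^s$ is positive because $h_m=1$.
\end{proof}

This completes the proof of theorem \ref{main}.

\begin{remark}
By the multinomial theorem, the right hand side of \eqref{squares} equals
$$(s!)^2\sum_{i+j+k=s}\frac{(t+i)!\,(i+j)!\,(i+k)!}{(i!)^2}.$$
The same terms appear in \cite[\S7]{LM}. For odd $r$ they carry a sign
$(-1)^i$ there, and this is the source of the restriction $3s\le r$. That
sign appears to be a slip: with it, the sum would vanish for
$(r,s)=(3,1)$, the case of Strassen's quartics.
\end{remark}

\end{document}
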